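# Size-Optimal Translations of π-Calculus FCPs to Safe Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the worst-case size of a safe Petri net bisimilar to a finite control π-calculus process. For a process of size $m$ whose threads share no defining equations, it is $\Theta(m\log m)$, or $\Theta(m^2)$ if the net must be divergence-free. For arbitrary processes the bounds are $\Theta(m^2\log m)$ and $\Theta(m^4)$. The translation of Khomenko, Meyer and Hüchting gives $O(m^3)$ and $O(m^6)$ for these two classes. Our nets retain the control flow of the process, preserve its barbs, and execute independent reactions concurrently.

## 1. Introduction

Finite control processes (FCPs) [2] describe a fixed number of threads that create channels and pass them to each other. A standard way to verify them is to translate them into safe Petri nets (PNs). Three features of FCPs make these nets large.

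**Names** A variable ranges over many channels, whereas a place holds a single bit.

**Partners** Whether an output can meet an input is known only at run time, so almost any two such prefixes may have to be connected.

**Shared code** Many threads may run the same defining equations, each with its own variables.

Khomenko, Meyer and Hüchting [1] proved that the total cost is polynomial. They translate an FCP of size $m$ without shared code, called a *safe* FCP, into a weakly bisimilar safe PN. Its size is $O(m^4)$, and $O(m^3)$ after an optimisation. Shared code is removed by copying, which leads to $O(m^6)$ in general. We lower these bounds and show that the new ones are optimal.

### 1.1. Two optimal translations

The answer depends on whether the net may *diverge*, i.e. perform bookkeeping forever without simulating a reaction.

**Theorem 1.1.** *Let $F$ be an FCP specification of size $m\ge2$ with $n$ threads. Put $s=m$ if $F$ is safe, and $s=nm$ otherwise. One can construct in polynomial time*

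1. *a divergence-free safe PN $N_{\rm eq}(F)$ of size $O(s^2)$, and*
2. *a safe PN $N_{\rm bin}(F)$ of size $O(s\log s)$,*

*both branching bisimilar to $F$, with reactions and barbs visible. Both bounds are asymptotically optimal in the worst case, even if barbs are ignored and only weak bisimilarity is required.*

| | safe FCPs | $O(n)$ threads | all FCPs |
|---|---|---|---|
| Translation of [1] | $O(m^3)$ | $O(n^3m^3)$ | $O(m^6)$ |
| Optimum without divergence | $\Theta(m^2)$ | $\Theta(n^2m^2)$ | $\Theta(m^4)$ |
| Optimum | $\Theta(m\log m)$ | $\Theta(nm\log m)$ | $\Theta(m^2\log m)$ |

The translations have further useful properties:

- each control location of a thread is a place of the net;
- reactions of disjoint sets of threads can fire concurrently;
- $N_{\rm eq}(F)$ has exactly the deadlocks of $F$;
- barbs are preserved, a form of correctness left for future work in [1];
- polyadic communication, polyadic synchronisation and match/mismatch fit within the same bounds.

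Three ideas produce the savings. First, we record which names are equal rather than what their values are, so that a pair of prefixes needs one reaction transition. Second, all assignments pass through an accumulator, so that the subnet accessing a name is built only once. Third, in $N_{\rm bin}(F)$ partners are found by a revocable reservation, so that pairs of prefixes need not be represented at all.

### 1.2. Related work

The closest work is [1], whose bounds are, to our knowledge, the best published. We take from it the setting, the size measures, the separation of control flow from name bindings, and the recycling of a finite set of values. Its Sect. 7.5 suggests sharing certain subnets. Its Sect. 1.1 sketches a route through space-bounded Turing machines, which already suggests that very compact sequential nets exist. That route discards the control flow, and no bisimulation is established for it. Proposition 7.4 below shows that the thread-by-thread representation of states in [1] cannot go below cubic size without divergence.

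Earlier translations can be exponential on FCPs [3, 5] or use stronger net classes [4, 6]. Khomenko and Germanos [7] later reduced an extension of FCPs to FCPs, and our nets can serve as a back end for their reduction. Khomenko, Koutny and Yakovlev [8] reduce the number of places needed for box expressions, which do not pass names.

Several of our ingredients are known from other settings. Representing equalities by one bit per pair [9] or by values from a small domain [10] is standard in decision procedures for equality logic. Compiling programs with subroutines into nets is classical, see [11]. Nestmann and Pierce [12] encode choice in two ways: one is revocable, divergent and weakly bisimilar, while the other is divergence-free but commits gradually. Our reservations follow the first pattern, and our lower bounds measure the cost of avoiding both divergence and gradual commitment.

## 2. Basic notions

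### 2.1. Petri nets

A PN $N=(P,T,W,M_0)$ has places $P$, transitions $T$, unweighted arcs $W$ and an initial marking $M_0$, with the usual firing rule. Its size is $|P|+|T|+|W|+|M_0|$. It is *safe* if no reachable marking has two tokens on a place. A transition *reads* a place if there are arcs between them in both directions.

Every transition has a label. *Reaction transitions* are labelled $\mathit{rct}$, and *silent* transitions are labelled $\varepsilon$. *Probes* are labelled by barbs (see below) and only read places. The labelled reachability graph is $\mathcal T(N)$. The net is *divergence-free* if no reachable marking starts an infinite silent firing sequence. A marking is *dead* if it enables nothing except probes.

### 2.2. Finite control processes

We use the calculus of [1]:
$$\pi::=\bar a\langle b\rangle\mid a(y)\mid\tau,\qquad S::=K\lfloor\tilde a\rfloor\ \Big|\ \sum_{i\in I}\pi_i.S_i\ \Big|\ \nu r.S,\qquad F::=\nu\tilde r.(S_1|\dots|S_n).$$
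The empty choice is $\mathbf 0$. A *specification* consists of $F$ and an equation $K(\tilde f):=S$ for each identifier. The free names of $S$ are formal parameters from $\tilde f$ or *public* names, i.e. names that are neither bound nor parameters anywhere. Up to a constant factor, the size $\|F\|$ counts the occurrences of operators, identifiers and names in the specification.

Structural congruence $\equiv$ is generated by α-conversion, the commutative monoid laws for $|$ and $\mathbf 0$, commutation of restrictions, $\nu r.\mathbf 0\equiv\mathbf 0$, and scope extrusion. Reaction is the closure under $|$, $\nu$ and $\equiv$ of
$$\tau.S+\dots\to S,\qquad K\lfloor\tilde a\rfloor\to S\{\tilde a/\tilde f\}\ \text{ if }K(\tilde f):=S,$$
$$(\bar a\langle b\rangle.S+\dots)\mid(a(y).S'+\dots)\to S\mid S'\{b/y\}.$$
Substitutions are simultaneous and avoid capture. A process has the *barb* $\bar p$ (resp. $p$) if it has an unguarded output (resp. input) on the public name $p$. It is *dead* if it has no reaction.

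The states of $\mathcal T(F)$ are the $\equiv$-classes of reachable processes. There is an $\mathit{rct}$-edge for each reaction and a labelled self-loop for each barb.

**Normal form assumptions** Bound names and formal parameters are renamed apart from each other and from the public names, and unused equations are dropped. A specification is *safe* if no identifier can be called, directly or indirectly, by two threads. Giving each thread its own copy of the equations yields a safe specification of size $O(n\|F\|)$ [1, 3]. Forgetting the copies is a strong bisimulation that preserves barbs. Hence, for the upper bounds we assume that $F$ is safe and has size $O(s)$.

### 2.3. Bisimulations

Write $\Rightarrow$ for a possibly empty sequence of $\varepsilon$-edges. A relation $\mathcal B$ is a *branching bisimulation* [13] if the following and its mirror image hold. Whenever $u\,\mathcal B\,v$ and $u\xrightarrow{\alpha}u'$, either $\alpha=\varepsilon$ and $u'\,\mathcal B\,v$, or $v\Rightarrow v_1\xrightarrow{\alpha}v'$ with $u\,\mathcal B\,v_1$ and $u'\,\mathcal B\,v'$.

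A *weak bisimulation* only requires $u'\,\mathcal B\,v'$ for some $v'$ with $v\Rightarrow\xrightarrow{\alpha}\Rightarrow v'$, or with $v\Rightarrow v'$ if $\alpha=\varepsilon$. We write $\approx$ for weak bisimilarity after deleting all barb loops. A net *implements* $F$ if $M_0\approx F$. The lower bounds use only this weaker notion.

## 3. Principles of the translations

Both nets consist of a control flow part, a *store* and a collection of *jobs*. The control flow part has a place for every choice and every call. The store records which names currently have equal values, which is all that the behaviour of a process depends on.

A reaction is simulated by one reaction transition, which fixes its outcome. A silent job then updates the store and returns the control tokens. Jobs share subnets, so a lock lets only one of them run at a time. Reaction transitions do not use the lock.

In $N_{\rm eq}(F)$, the store has a place $[x=y]$ for each pair of names. For example, take
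$$\bar p\langle q\rangle.q(z).\mathbf 0\ \mid\ p(x).\bar x\langle x\rangle.\mathbf 0.$$
The job following the first communication marks $[x=q]$. The second communication is one transition reading this place, however many values $x$ could have had.

In $N_{\rm bin}(F)$, each name has a binary register. A job selects an output, then an input, and compares their channels. If they agree, the pair is *reserved*. A reservation can be cancelled, so it excludes no future behaviour. The reaction transition makes it final.

Neither net erases bindings or counts references. A variable that leaves its scope keeps its value until it is next assigned.

## 4. Definition of the translations

### 4.1. Configurations

Let $X$ be the set of names in the specification. The public names and the outermost restricted names $\tilde r$ of $F$ are *constants*. The other names are *variables*. By safeness, each variable occurs in only one thread.

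A *location* is an occurrence of a choice or a call. Every thread term has the form $S=\nu r_1\dots\nu r_j.S^\circ$ for a location $S^\circ$. We call $r_1,\dots,r_j$ its *head*.

An *action* $e$ is an occurrence of a summand $\pi.S$, or of a call $K\lfloor\tilde a\rfloor$ with $K(\tilde f):=S$. In both cases $S$ is its *continuation*. Its source $\mathit{src}(e)$ is the choice or call in question, and its target is $\mathit{tgt}(e)=S^\circ$. The channel of an input or output is $\mathit{ch}(e)$. Calls and $\tau$-summands are *internal*.

A *redex* is an internal action, or a pair $(e,e')$ of an output and an input in different threads. Redexes are *independent* if they have no thread in common.

A *configuration* $\kappa=(\ell,\sigma)$ consists of a location $\ell_i$ for each thread $i$ and a map $\sigma$ from $X$ to names that fixes the constants. The initial configuration $\kappa_0$ has $\ell_i=S_i^\circ$ and $\sigma=\mathrm{id}$. A redex is *enabled* if its sources are among the $\ell_i$ and, for a pair, $\sigma(\mathit{ch}(e))=\sigma(\mathit{ch}(e'))$. A *step* of $\kappa$ is a set of pairwise independent enabled redexes.

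For a redex $\rho$, put
$$\sigma_\rho=\begin{cases}\sigma&\text{for a $\tau$-summand},\\ \sigma[\tilde f\mapsto\sigma(\tilde a)]&\text{for a call $K\lfloor\tilde a\rfloor$ with formal parameters }\tilde f,\\ \sigma[y\mapsto\sigma(b)]&\text{for a pair with prefixes $\bar a\langle b\rangle$ and }x(y).\end{cases}$$
For enabled $\rho$, write $\kappa\xrightarrow{\rho}(\ell',\sigma')$ if $\ell'$ moves the threads of $\rho$ to their targets, and $\sigma'$ is $\sigma_\rho$ with the heads of the continuations remapped to distinct names outside $\sigma(X)$.

For a step $Q$ of $\kappa$, define
$$[\![\kappa,Q]\!]=\nu\tilde c.(T_1|\dots|T_n),$$
where $\tilde c$ lists the non-public names in $\sigma(X)$. Here $T_i=S\sigma_\rho$ if thread $i$ takes part in $\rho\in Q$ with continuation $S$, and $T_i=\ell_i\sigma$ otherwise. Let $[\![\kappa]\!]=[\![\kappa,\emptyset]\!]$. Scope extrusion gives $[\![\kappa_0]\!]\equiv F$.

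**Lemma 4.1.** *Let $Q$ be a step of $\kappa$.*

1. *Every reaction of $[\![\kappa]\!]$ leads, up to $\equiv$, to $[\![\kappa,\{\rho\}]\!]$ for some enabled $\rho$.*
2. *If $\rho\notin Q$ and $Q\cup\{\rho\}$ is a step, then $[\![\kappa,Q]\!]\to[\![\kappa,Q\cup\{\rho\}]\!]$.*
3. *If $\rho\in Q$ and $\kappa\xrightarrow\rho\kappa'$, then $Q\setminus\{\rho\}$ is a step of $\kappa'$, and $[\![\kappa',Q\setminus\{\rho\}]\!]\equiv[\![\kappa,Q]\!]$.*

*Proof.* Item 1 is the standard fact that, up to $\equiv$, every reaction of a restricted parallel composition of choices and calls applies a reaction axiom to one or two components [14]. For item 2, apply the appropriate axiom to the components $\ell_i\sigma$ of the threads of $\rho$.

For item 3, only the locations and variables of the threads of $\rho$ change. The other redexes therefore stay enabled, and the components of the other threads stay the same. A component $S\sigma_\rho$ belonging to $\rho$ is α-convertible to $\nu\tilde d.(S^\circ\sigma')$, where $\tilde d$ are the new values of the head of $S$. These names lie outside $\sigma(X)$, so their restrictions can be extruded. Names in $\sigma(X)\setminus\sigma'(X)$ are then free in no component, and their restrictions can be dropped. ∎

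### 4.2. Routines

A *routine* is a parameterless program over bits. It consists of assignments of $0$ or $1$, tests, jumps, and non-recursive calls of other routines. We compile routines into silent transitions as follows.

- Each bit has two complementary places, and each program point has a place.
- A jump is one transition. A test or an assignment has two, one for each current value of the bit.
- A call has its own *return place* and two transitions. The first moves the token to the entry of the callee and marks the return place. The second consumes the tokens on the callee's exit and on the return place, and marks the next program point of the caller.

Each routine is compiled once, so the size of the net is linear in the number of bits and instructions.

Suppose a single execution is in progress. Then one program point is marked, and the marked return places form the call stack. As there is no recursion, at most one of them belongs to a call of any given routine. Hence each return goes to the right caller, and no place receives a second token.

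### 4.3. Construction of the stores

Let $Y$ consist of $X$ and the following auxiliary names:

- an accumulator $\mathit{acc}$ and a message buffer $\mathit{msg}$;
- a copy $f'$ of each formal parameter $f$;
- for $N_{\rm bin}(F)$, a name $\mathit{partner}_e$ for each output $e$ and a name $\mathit{id}_{e'}$ for each input $e'$.

A store represents a valuation of $Y$, initially the identity. For each $x\ne\mathit{acc}$, the routines $\mathsf{Load}(x)$ and $\mathsf{Store}(x)$ perform $\mathit{acc}:=x$ and $x:=\mathit{acc}$. The routine $\mathsf{Fresh}$ assigns to $\mathit{acc}$ a name never used before. Arguments are part of a routine's name, and loops over $Y$ are unrolled.

**Equality store** There is a bit $E\{x,y\}$ for each pair of distinct $x,y\in Y$, with places $[x=y]$ and $[x\ne y]$. The store *represents* a valuation if $E\{x,y\}=1$ exactly when $x$ and $y$ have equal values.

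An assignment $y:=x$ copies $E\{x,z\}$ to $E\{y,z\}$ for every $z\notin\{x,y\}$ and sets $E\{x,y\}$. This implements $\mathsf{Load}$ and $\mathsf{Store}$. The routine $\mathsf{Fresh}$ clears all $E\{\mathit{acc},z\}$. Each operation writes only bits involving the assigned name.

**Binary store** Each name has a register of $\lceil\log_2|Y|\rceil$ bits. The store *represents* a valuation if two registers are equal exactly when the corresponding values are. $\mathsf{Load}$ and $\mathsf{Store}$ copy registers. An additional routine $\mathsf{Cmp}(x)$ records in a bit $\mathit{eq}$ whether the registers of $\mathit{acc}$ and $x$ agree.

$\mathsf{Fresh}$ sets the accumulator to zero and calls $\mathsf{Cmp}(x)$ for all $x\ne\mathit{acc}$ in turn. On finding an equality, it jumps to a common block that increments the accumulator and restarts the comparisons. The other registers miss a number in $\{0,\dots,|Y|-1\}$, so this terminates without overflow.

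In either store, $\mathsf{Fresh}$ leaves $\mathit{acc}$ unequal to every other name. Since only equalities are represented, its value may indeed be taken to be a name never used before.

### 4.4. Code of an action

Write $y\leftarrow x$ for $\mathsf{Load}(x);\mathsf{Store}(y)$. For each continuation $S$, the routine $\mathsf{New}(S)$ executes $\mathsf{Fresh};\mathsf{Store}(r)$ for each $r$ in the head of $S$. All calls of one identifier share this routine.

The routine $\mathsf{Code}(e)$ begins with

- nothing, for a $\tau$-summand;
- $\mathit{msg}\leftarrow b$, for an output $\bar a\langle b\rangle$;
- $y\leftarrow\mathit{msg}$, for an input $x(y)$;
- $f_j'\leftarrow a_j$ for all $j$, followed by $f_j\leftarrow f_j'$ for all $j$, for a call $K\lfloor\tilde a\rfloor$.

It ends by calling $\mathsf{New}(S)$ for the continuation $S$ of $e$.

**Lemma 4.2.** *Let $\rho$ be enabled at $\kappa=(\ell,\sigma)$, and let the store represent an extension of $\sigma$. Run the codes of the actions of $\rho$, with the output first if $\rho$ is a pair. They terminate with the store representing an extension of some $\sigma'$ such that $\kappa\xrightarrow\rho(\ell',\sigma')$, even if $\mathit{acc}$ is overwritten between two codes. They assign only $\mathit{acc}$, $\mathit{msg}$, copies $f'$, and variables of the threads of $\rho$.*

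*Proof.* All transmitted values are saved in $\mathit{msg}$ or in the copies $f'$ before any variable is assigned. So input variables and formal parameters receive the values prescribed by $\sigma_\rho$, also when an equation calls itself. Each head name receives its own new name. Every code sets $\mathit{acc}$ before using it. The last claim is visible in the code. ∎

### 4.5. Construction of $N_{\rm eq}(F)$

The net contains the equality store, the routines above, a place for each location, a place $\mathit{lock}$, and a place $\mathit{pend}_\rho$ for each redex $\rho$. Apart from the store, only $\mathit{lock}$ and the locations of $\kappa_0$ are initially marked.

To *test* $x=y$, a transition reads $[x=y]$, with two exceptions. If $x$ and $y$ are the same name, the test is omitted. If they are distinct constants, the transition is omitted.

**Reactions** For each redex $\rho$, a reaction transition $t_\rho$ consumes the tokens on its sources and marks $\mathit{pend}_\rho$. If $\rho=(e,e')$, it also tests $\mathit{ch}(e)=\mathit{ch}(e')$.

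**Updates** The job $\mathsf{Update}(\rho)$ starts with a transition consuming $\mathit{lock}$ and $\mathit{pend}_\rho$. It calls the codes of $\rho$, output first. Its last transition marks $\mathit{lock}$ and the targets of $\rho$.

**Barbs** For each output (resp. input) $e$ and public name $p$, a probe labelled $\bar p$ (resp. $p$) reads $\mathit{src}(e)$ and tests $\mathit{ch}(e)=p$.

### 4.6. Construction of $N_{\rm bin}(F)$

This net uses the binary store. Locations, the lock and internal redexes are treated as above. Each input or output $e$ has a place $\mathit{held}_e$. Each output also has places $\mathit{ready}_e$ and $\mathit{pend}_e$, and a reaction transition $t_e$ moving a token from the former to the latter. These places are initially empty.

Jobs use four further instructions, each a single silent transition:

- `start(q)`, in a job for $e$, consumes $\mathit{lock}$ and $q$, and marks $\mathit{held}_e$ and the next program point;
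- `stop(q)` consumes the current program point and marks $\mathit{lock}$ and $q$;
- `take q` advances the program point and consumes a token from $q$;
- `put q` advances the program point and marks $q$.

The first three jobs below exist for every output $e$, and the fourth for every input or output $e$.

```
Match(e):   start(src(e));  Load(ch(e));  goto pick
Commit(e):  start(pend_e);  Code(e);  Load(partner_e);  goto finish
Cancel(e):  start(ready_e); Load(partner_e);  goto undo
Barb(e):    start(src(e));  Load(ch(e));
            goto obs_out if e is an output, and obs_in otherwise
```

The following blocks are shared by all jobs. Alternatives are conflicting transitions leaving one program point. In particular, an alternative beginning with `take q` can be chosen only if $q$ is marked.

```
pick:    either goto no,
         or, for some input e':  take src(e');  Cmp(ch(e'));
             if eq then { Load(id_e'); goto yes }
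                   else { put src(e'); goto no }

finish:  for each input e' in turn:  Cmp(id_e');
             if eq then { Code(e'); put tgt(e'); goto done }

undo:    for each input e' in turn:  Cmp(id_e');
             if eq then { put src(e'); goto no }

obs_d:   either goto no,                          (d = in, out)
         or, for some public p:  Cmp(p);
             if eq then { seen(d,p): goto no } else goto no

yes:     for some output e:  take held_e; Store(partner_e); stop(ready_e)
done:    for some output e:  take held_e; stop(tgt(e))
no:      for some input or output e:  take held_e; stop(src(e))
```

The program point `seen(d,p)` is read by a probe, labelled $\bar p$ for `out` and $p$ for `in`.

## 5. Size of the resulting nets

**Proposition 5.1.** *$N_{\rm eq}(F)$ has size $O(s^2)$, and $N_{\rm bin}(F)$ has size $O(s\log s)$.*

*Proof.* There are $O(s)$ locations, actions and names in $Y$. We count the remaining parts separately.

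**Codes** Each restriction occurs in at most one routine $\mathsf{New}(S)$. Each action and each parameter of a call contributes $O(1)$ instructions. The total is $O(s)$.

**Equality store** There are $O(s^2)$ bits and $O(s)$ routines of length $O(s)$.

**Binary store** There are $O(s\log s)$ bits and $O(s)$ routines of length $O(\log s)$. The single routine $\mathsf{Fresh}$ has length $O(s)$.

**Reactions, jobs and probes** In $N_{\rm eq}(F)$, each of the $O(s^2)$ redexes and probes contributes $O(1)$, since codes are called rather than copied. In $N_{\rm bin}(F)$, each action and each public name contributes $O(1)$. ∎

Both nets can clearly be written down in polynomial time.

## 6. Correctness of the translations

Let $N$ be either net. We annotate its firing sequences with triples $(\kappa,Q,R)$. The set $Q$ contains the redexes that have fired but whose codes have not finished, and $R$ contains the reserved pairs. The annotation starts as $(\kappa_0,\emptyset,\emptyset)$ and changes only as follows.

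- Firing $t_\rho$ adds $\rho$ to $Q$.
- `stop(ready_e)` adds $(e,e')$ to $R$, where $e'$ is the input chosen at `pick`.
- Starting $\mathsf{Cancel}(e)$ removes this pair from $R$, whereas firing $t_e$ moves it from $R$ to $Q$.
- When the last code of $\rho$ returns, $\rho$ leaves $Q$, and $\kappa$ is replaced by the successor from Lemma 4.2.

In $N_{\rm eq}(F)$, the set $R$ stays empty. The next lemma shows in particular that the annotation is well defined.

**Lemma 6.1.** *$N$ is safe, and a running job can always be completed by silent transitions. After every firing sequence, with annotation $(\kappa,Q,R)$ and $\kappa=(\ell,\sigma)$, the following hold.*

- **(I1)** *Either $\mathit{lock}$ is marked and all program points, return places and places $\mathit{held}_e$ are empty, or $\mathit{lock}$ is empty and exactly one job is running.*
- **(I2)** *$Q$ and $R$ are disjoint, and $Q\cup R$ is a step of $\kappa$. Each thread $i$ is in exactly one of three states: present (the place $\ell_i$ is marked), engaged (it takes part in $Q\cup R$), or borrowed by the running job. No other locations are marked.*
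- **(I3)** *The marked ready places correspond exactly to $R$. The marked pend places correspond exactly to the members of $Q$ whose job has not started.*
- **(I4)** *Between store operations, the store represents an extension of $\sigma$, except that variables of the threads of $\rho$ may differ while the codes of $\rho$ are in progress. In $N_{\rm eq}(F)$, bits between names of $X$ outside this exception are correct at all times. In $N_{\rm bin}(F)$, the valuation fixes each $\mathit{id}_{e'}$ and maps $\mathit{partner}_e$ to $\mathit{id}_{e'}$ for all $(e,e')\in Q\cup R$.*

*Proof.* We use induction on the firing sequence. The claims hold initially, and probes change nothing.

Every job takes the lock first and returns it last. A job that marks $\mathit{held}_e$ leaves through `yes`, `no` or `done`, where only the alternative for this $e$ is enabled. This gives (I1), so routines execute as described in Sect. 4.2. Only the running job changes the store or $\kappa$. We check the other invariants for each kind of activity.

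**Case 1: Reaction transitions** If $t_\rho$ fires, its threads are present. Their variables are outside the exception in (I4), so any test made by $t_\rho$ is accurate. Thus $\rho$ is enabled at $\kappa$ and independent of $Q\cup R$. By (I3), $\mathit{pend}_\rho$ was empty. The threads become engaged.

If $t_e$ fires, (I2) and (I3) give a unique pair in $R$ with output $e$, and none in $Q$. Moving it to $Q$ preserves the invariants.

**Case 2: Match and Barb** The start transition borrows a present thread. If `pick` takes $\mathit{src}(e')$, it borrows a second present thread, necessarily a different one. By (I4), the comparison succeeds exactly if $(e,e')$ is enabled.

On success, the job sets $\mathit{partner}_e$ to $\mathit{id}_{e'}$ and enters the pair in $R$. As the thread of $e$ was borrowed, no pair in $Q\cup R$ was using $\mathit{partner}_e$ or $\mathit{ready}_e$. In all other cases, including $\mathsf{Barb}(e)$, the borrowed tokens return to their places and only $\mathit{acc}$ has been assigned.

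**Case 3: Cancel** The threads of the cancelled pair $(e,e')$ become borrowed. The names $\mathit{id}$ have distinct values, so by (I4) the search at `undo` finds exactly $e'$. Both tokens return to the sources, which are the current locations by (I2).

**Case 4: Update and Commit** The job belongs to some $\rho\in Q$ by (I3). In $\mathsf{Commit}(e)$, the search at `finish` finds the input of $\rho$ as in Case 3, and assigns only $\mathit{acc}$ between the codes. So Lemma 4.2 applies to either job and gives (I4).

When the last code returns, Lemma 4.1(3), applied to the step $Q\cup R$, shows that the remaining redexes form a step of the new configuration. The threads of $\rho$ are now borrowed, and the job puts their tokens on their new locations.

Thus each job returns or reserves every thread it borrows, and no place receives a second token. All routines terminate, both searches succeed, and `pick` can always proceed to `no`. Hence a job can always be completed. ∎

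### 6.1. Bisimulation

Let $\mathcal B$ relate the class of $[\![\kappa,Q]\!]$ to $M$ whenever some firing sequence reaches $M$ with an annotation $(\kappa,Q,R)$. An annotated marking is *stable* if no job is running and $Q=R=\emptyset$. All threads are then present.

**Theorem 6.2.** *For both nets, $\mathcal B$ is a branching bisimulation between $\mathcal T(F)$ and $\mathcal T(N)$ that relates the initial states. The net $N_{\rm eq}(F)$ is divergence-free. In this net, if $G\,\mathcal B\,M$, then $G$ is dead iff $M$ silently reaches a dead marking.*

### 6.2. Bisimulation proof

We treat the two directions in separate lemmas. The second also shows that independent reactions remain concurrent.

**Lemma 6.3.** *Let $G\,\mathcal B\,M$ and $M\xrightarrow\alpha M'$. If $\alpha=\varepsilon$, then $G\,\mathcal B\,M'$. Otherwise $G\xrightarrow\alpha G'$ for some $G'$ with $G'\,\mathcal B\,M'$.*

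*Proof.* Let $G\equiv[\![\kappa,Q]\!]$. A silent transition changes $\kappa$ or $Q$ only when the last code of a redex returns. By Lemma 4.1(3), this preserves the class of $G$.

A reaction transition extends $Q$ by one redex to a larger step, by (I2). Lemma 4.1(2) supplies the matching reaction.

A probe for $p$ or $\bar p$ fires only if there is an action $e$ of the right polarity with $\sigma(\mathit{ch}(e))=p$ and $\mathit{src}(e)=\ell_i$, where thread $i$ is present or borrowed by $\mathsf{Barb}(e)$. This thread does not take part in $Q$. So $\ell_i\sigma$ is a component of $[\![\kappa,Q]\!]$, and $G$ has the barb. ∎

**Lemma 6.4.** *Let $G\,\mathcal B\,M$. Then $M$ silently reaches a stable marking $M_1$ whose configuration $\kappa$ satisfies $[\![\kappa]\!]\equiv G$. Moreover:*

1. *For each step $Q$ of $\kappa$, $M_1$ silently reaches a marking enabling $|Q|$ reaction transitions with pairwise disjoint presets. Firing them yields a marking related to $[\![\kappa,Q]\!]$.*
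2. *For each barb of $G$, $M_1$ silently reaches a marking enabling a probe for it.*

*Proof.* Complete the running job, cancel all reservations, and run the jobs of all pending redexes. Lemma 6.1 makes this possible, and Lemma 6.3 shows that the related process is unchanged.

In $N_{\rm eq}(F)$, all $t_\rho$ with $\rho\in Q$ are enabled at $M_1$, and their sources are disjoint. A place $[a=x]$ read by $t_\rho$ involves a variable of a thread of $\rho$. That variable occurs in no other thread, so no other member of $Q$ reads the place. The required probes are also enabled at $M_1$.

In $N_{\rm bin}(F)$, run $\mathsf{Match}(e)$ for each pair $(e,e')\in Q$, choosing $e'$ at `pick`. The transitions $t_e$ for these pairs and $t_\rho$ for the internal $\rho\in Q$ are then enabled, and have distinct singleton presets. For a barb on $p$ offered by an action $e$, run $\mathsf{Barb}(e)$ and choose $p$. ∎

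*Proof of Theorem 6.2.* The initial states are related because $[\![\kappa_0]\!]\equiv F$. Lemma 6.3 matches the moves of the net, and shows inductively that all related processes are reachable.

By Lemma 4.1(1), every reaction of a process comes from a singleton step. So Lemma 6.4 matches every move of the process. The silent moves preceding the match preserve the relation by Lemma 6.3, as branching bisimulation requires.

In $N_{\rm eq}(F)$, every silent transition belongs to an update job. Each such job terminates and consumes a pend token, and only reaction transitions produce these tokens. Hence the net is divergence-free.

If $G$ is dead, a maximal silent sequence from $M$ ends in a marking related to $G$. By Lemma 6.3 it enables no reaction transition, so it is dead. Conversely, a dead marking silently reached from $M$ is related to $G$ and can match no reaction. ∎

## 7. Optimality of the translations

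Fix $k\ge2$ and $1\le n\le k$. We write $\bar a$ and $a$ for prefixes whose message is irrelevant, omit empty parameter lists, and leave renaming apart implicit. None of the examples uses restriction.

### 7.1. Number of places

**Theorem 7.1.** *There is a specification $C_{n,k}$ of size $O(k)$ with $n+2$ threads, safe for $n=1$, such that every safe PN implementing it has at least $nk\log_2k$ places.*

*Proof.* We build a counter with $L=nk$ digits in base $k$. The public names include $d_0,\dots,d_{k-1}$, $c_0,\dots,c_n$ and $\mathit{end}$.
$$\begin{aligned}
I(u,v)&:=B\lfloor u,v,d_0,\dots,d_0\rfloor\\
B(u,v,x_1,\dots,x_k)&:=u(y).\bar v\langle x_1\rangle.B\lfloor u,v,x_2,\dots,x_k,y\rfloor\\
\mathit{Echo}&:=c_n(x).\bar x.\mathit{Echo}\\
\mathit{Start}&:=\bar c_0\langle\mathit{end}\rangle.\mathit{Inc}\\
\mathit{Inc}&:=\textstyle\sum_{j<k-1}d_j.\bar c_0\langle d_{j+1}\rangle.\mathit{Copy}+d_{k-1}.\bar c_0\langle d_0\rangle.\mathit{Inc}\\
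\mathit{Copy}&:=\textstyle\sum_{j<k}d_j.\bar c_0\langle d_j\rangle.\mathit{Copy}+\mathit{end}.\mathit{Start}\\[2pt]
C_{n,k}&=\mathit{Start}\mid\mathit{Echo}\mid\textstyle\prod_{i=1}^nI\lfloor c_{i-1},c_i\rfloor
\end{aligned}$$
Ignoring calls, exactly one thread has an output as its next prefix at any time, and at most one summand can receive it. The sequence of communications is therefore uniquely determined.

The threads running $B$ form a queue of $L$ names, initially all $d_0$. Sending a name on $c_0$ appends it and expels the oldest name $x$, which $\mathit{Echo}$ presents to the first thread as $\bar x$.

A round begins by appending $\mathit{end}$. The first thread then reads the $L$ digits, least significant first, and appends the digits of the next number. If it reaches $\mathit{end}$ in state $\mathit{Copy}$, a new round starts. On overflow it is still in state $\mathit{Inc}$, which cannot accept $\mathit{end}$, and communication stops.

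There are thus $k^L$ rounds. Each thread performs at most two calls in a row, so the maximal length $\lambda$ of a reaction sequence satisfies $k^L\le\lambda<\infty$.

An implementing net has a firing sequence with $\lambda$ reaction transitions, and none with more. The markings immediately after these transitions are distinct, since otherwise a segment containing a reaction could be repeated. Safeness gives $2^{|P|}\ge k^L$. ∎

### 7.2. Number of transitions

**Theorem 7.2.** *There is a specification $D_{n,k}$ of size $O(k)$ with $2n+4$ threads, safe for $n=1$, such that every divergence-free PN implementing it has at least $n^2k^2$ transitions. The net need not be safe.*

The reason is that a divergence-free net must eventually offer all alternatives at once.

**Lemma 7.3.** *Let $M\approx G$, where $M$ enables no silent transition. If $G$ has $d$ pairwise non-bisimilar successors, then $M$ enables at least $d$ reaction transitions.*

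*Proof.* Processes have no silent moves, so silent transitions preserve $\approx$-equivalence to a process. Let $G\to G'$. The matching sequence from $M$ must start with a reaction transition $t$, say $M\xrightarrow tM'\Rightarrow M''\approx G'$.

In turn, $t$ is matched by some $G\to G''$ with $M'\approx G''$. Then $M''\approx G''$, and hence $M'\approx G'$. Since $M$ and $t$ determine $M'$, non-bisimilar successors need different transitions. ∎

*Proof of Theorem 7.2.* We distinguish processes by their *distance*, the least number of reactions leading to a dead process. Bisimilar processes have equal distances.

For $0\le h\le3$ and $1\le j\le k$, define servers
$$L_{h,0}:=\sum_{j=1}^k a_{h,j}.L_{h,j},\qquad L_{h,j}:=\pi_h.L_{h,j-1},$$
where $\pi_0=\tau$ and $\pi_h=\bar a_{h-1,k}$ for $h>0$.

A request on $a_{h,j}$ causes one communication, $j+1$ calls and $j$ executions of $\pi_h$. Including the induced requests to lower servers, it costs $2+jg_h$ reactions, where $g_0=2$ and $g_h=3+kg_{h-1}$. We have
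$$g_h=g_0+\sum_{l<h}\bigl(3+(k-1)g_l\bigr)>(k-1)\sum_{l<h}g_l.$$
Hence the sums $\sum_hj_hg_h$ with $j_h\in\{1,\dots,k\}$ are pairwise distinct. Now let
$$\begin{aligned}
\mathit{Snd}(x)&:=\bar c.\mathbf 0+\textstyle\sum_{i=1}^k\bar c.\bar a_{0,i}.\bar x.\mathbf 0\\
\mathit{Rcv}(y)&:=c.\mathbf 0+\textstyle\sum_{j=1}^k c.\bar a_{2,j}.\bar y.\mathbf 0\\
D_{n,k}&=\textstyle\prod_{u=1}^n\bigl(\mathit{Snd}\lfloor a_{1,u}\rfloor\mid\mathit{Rcv}\lfloor a_{3,u}\rfloor\bigr)\mid\prod_{h=0}^3L_{h,0}.
\end{aligned}$$
In a reachable dead process, every server is waiting for a request, by induction on $h$. So all requests have been served. Senders and receivers leave their initial choices in pairs, so all $n$ communications on $c$ have also taken place.

Let $G$ result from executing the initial calls. Consider the successor of $G$ in which summand $i$ of sender $u$ meets summand $j$ of receiver $v$. A shortest completion lets all the other senders and receivers choose their first summands. The distance of this successor is therefore
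$$(n-1)+8+ig_0+ug_1+jg_2+vg_3.$$
Thus $G$ has $n^2k^2$ pairwise non-bisimilar successors.

An implementing net reaches some $M\approx G$. By divergence-freedom, we can fire silent transitions until none is enabled, retaining equivalence to $G$. Lemma 7.3 now applies. ∎

*Proof of Theorem 1.1.* The upper bounds follow from Sect. 2.2, Proposition 5.1, Lemma 6.1 and Theorem 6.2. Theorems 7.1 and 7.2 give the matching lower bounds. Take $n=1$ for safe FCPs and $n=k$ for arbitrary ones. ∎

### 7.3. Thread-by-thread representations

The equality store has places that depend on two threads jointly. We show that such dependence is needed to get below cubic size without divergence.

Use the servers above together with
$$\mathit{Snd}'(x):=\sum_{i=1}^k\bar x.\bar a_{0,i}.\mathbf 0,\qquad\mathit{Rcv}'(y):=\sum_{j=1}^ky.\bar a_{1,j}.\mathbf 0.$$
The specification
$$\sum_{v=1}^k\tau.\mathit{Snd}'\lfloor c_v\rfloor\ \Big|\ \sum_{w=1}^k\tau.\mathit{Rcv}'\lfloor c_w\rfloor\ \Big|\ L_{0,0}\ \Big|\ L_{1,0}$$
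is safe and has size $O(k)$. Let $G_{vw}$ result from choosing $v$ and $w$ and executing the four calls.

**Proposition 7.4.** *Suppose a safe PN has reachable markings $M_{vw}\approx G_{vw}$ that enable no silent transitions and decompose as multiset sums $M_{vw}=U_v+V_w$. Then it has at least $k^3$ transitions.*

*Proof.* The $k^2$ successors of $G_{vv}$ have the distinct distances $4+ig_0+jg_1$. By Lemma 7.3, $M_{vv}$ enables at least $k^2$ reaction transitions.

Suppose one of them is also enabled at $M_{ww}$ with $w\ne v$. Each of its input places carries two tokens in $M_{vv}+M_{ww}=M_{vw}+M_{wv}$. By safeness, the transition is enabled at $M_{vw}$. This is impossible, as $G_{vw}$ is dead. So the $k$ sets of transitions are disjoint. ∎

The markings in [1] decompose in this way, since each thread contributes its own control token and its own rows of the substitution table.

## 8. Extensions

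We now allow summands $\varphi\,\pi.S$, where $\varphi$ is a conjunction of matches and mismatches and $\pi$ may have lists of channels and messages. A redex is enabled only if its guards hold. For a pair, the lists must also have matching lengths, and the channels must agree componentwise. Barbs come from summands with a true guard and a single channel. Let $|e|$ be the length of the guard and prefix of $e$.

In both nets, $\mathit{msg}$ is replaced by a list of buffers. The other changes are as follows.

**Equality store** Pairs with different arities are omitted. Each $t_\rho$ tests all required equalities and inequalities at once, and each probe also tests its guard. Tests between constants or identical names are again resolved statically. The pairs contribute $O\bigl(\sum_{e,e'}(|e|+|e'|)\bigr)=O(s^2)$ arcs, and the probes contribute $O\bigl(s\sum_e|e|\bigr)=O(s^2)$.

**Binary store** $\mathsf{Match}(e)$ and $\mathsf{Barb}(e)$ first evaluate the guard using $\mathsf{Load}$ and $\mathsf{Cmp}$, and go to `no` on failure. The latter job exists only for single-channel actions. $\mathsf{Match}(e)$ then copies into buffers its channels and an auxiliary constant identifying its two arities. The alternative for $e'$ at `pick` checks its own guard, arities and channels.

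A guarded $\tau$-action $e$ is reserved by a job that takes $\mathit{src}(e)$, evaluates the guard, and marks either $\mathit{ready}_e$ or $\mathit{src}(e)$. Its reaction transition consumes $\mathit{ready}_e$, and a cancelling job returns that token to $\mathit{src}(e)$. These changes add $O(|e|)$ instructions per action and $O(s)$ auxiliary names.

Enabledness of a redex still depends only on constants and on the locations and variables of its own threads. Hence Lemma 4.1 remains valid. The new tests decide exactly this condition, which is what Cases 1 and 2 of Lemma 6.1 and Lemma 6.4 require. The remaining arguments are unchanged, so Theorem 1.1 holds for the extended calculus.

## 9. Conclusions

We have given two translations of FCPs to safe PNs and proved each of them size-optimal in its class. For safe FCPs, the cubic bound of [1] drops to quadratic without divergence, and to $O(m\log m)$ when silent cycles are allowed.

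These results concern the size of the net, and we have not measured verification times. Our nets use more silent steps per reaction than those of [1]. The lock also orders the bookkeeping of independent reactions, so their concurrency is preserved but the full causal order is not.

Two questions remain open. One is whether the same bounds hold for the labelled semantics, in which names are exchanged with an environment. The other is whether polynomial size is possible with no silent transitions at all.

## References

[1] V. Khomenko, R. Meyer, R. Hüchting. A polynomial translation of π-calculus FCPs to safe Petri nets. *Logical Methods in Computer Science* 9(3:18), 2013.

[2] M. Dam. Model checking mobile processes. *Information and Computation* 129, 1996.

[3] R. Meyer, V. Khomenko, T. Strazny. A practical approach to verification of mobile systems using net unfoldings. *Fundamenta Informaticae* 94, 2009.

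[4] R. Amadio, C. Meyssonnier. On decidability of the control reachability problem in the asynchronous π-calculus. *Nordic Journal of Computing* 9, 2002.

[5] N. Busi, R. Gorrieri. Distributed semantics for the π-calculus based on Petri nets with inhibitor arcs. *Journal of Logic and Algebraic Programming* 78, 2009.

[6] R. Devillers, H. Klaudel, M. Koutny. A compositional Petri net translation of general π-calculus terms. *Formal Aspects of Computing* 20, 2008.

[7] V. Khomenko, V. Germanos. Modelling and analysis mobile systems using π-calculus (EFCP). *Transactions on Petri Nets and Other Models of Concurrency X*, LNCS 9410, 2015.

[8] V. Khomenko, M. Koutny, A. Yakovlev. Distributed places and safe net reduction. arXiv:2512.13538, 2025.

[9] A. Goel, K. Sajid, H. Zhou, A. Aziz, V. Singhal. BDD based procedures for a theory of equality with uninterpreted functions. *CAV*, 1998.

[10] A. Pnueli, Y. Rodeh, O. Shtrichman, M. Siegel. Deciding equality formulas by small domains instantiations. *CAV*, 1999.

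[11] J. Esparza. Decidability and complexity of Petri net problems: an introduction. *Lectures on Petri Nets I*, LNCS 1491, 1998.

[12] U. Nestmann, B. C. Pierce. Decoding choice encodings. *Information and Computation* 163, 2000.

[13] R. van Glabbeek, W. P. Weijland. Branching time and abstraction in bisimulation semantics. *Journal of the ACM* 43, 1996.

[14] D. Sangiorgi, D. Walker. *The π-Calculus: A Theory of Mobile Processes*. Cambridge University Press, 2001.
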